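\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\LP{\mathrm{LP}}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\sect}[1]{\par\vspace{.25in}\noindent{\bf #1}\par\nopagebreak\vspace{.1in}}
\newenvironment{stmt}[1]{\par\vspace{.1in}\noindent{\bf #1.}\ \itshape}{\par\vspace{.1in}}

\title{An elementary proof of the Bergweiler--Eremenko theorem
on non-real zeros of successive derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bergweiler and Eremenko settled a conjecture of P\'olya by showing that the
number of non-real zeros of $f^{(n)}$ grows at least linearly in $n$,
whenever $f$ is a real entire function of finite order which has finitely
many non-real zeros and is not a polynomial multiple of a Laguerre--P\'olya
function. We give a short proof of this theorem and of its refined form.
The proof rests on Hadamard's factorization, the Schwarz lemma and Montel's
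theorem. Neither the saddle point method nor subharmonic functions are needed.
\end{abstract}

\sect{1. Introduction}

An entire function is {\em real} if it takes real values on the real line.
Differentiation preserves the reality of the zeros of a real polynomial, but
it has been known since Laguerre that this fails for real entire functions,
the simplest example being $e^{z^2}$. The relevant classification is as
follows. For an integer $p\geq0$, let $V_{2p}$ consist of the products
$e^{az^{2p+2}}w(z)$ in which $a\leq0$ and $w$ is a real entire function with
only real zeros whose genus does not exceed $2p+1$. The class $V_0$ is the
{\em Laguerre--P\'olya class} $\LP$; its members are limits of real
polynomials with real zeros, so their derivatives acquire no non-real zeros.
By Hadamard's theorem, any other real entire function of finite order with
only real zeros lies in $U_{2p}:=V_{2p}\setminus V_{2p-2}$ for exactly one
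$p\geq1$.

In 1943 P\'olya \cite{P} stated two conjectures about real entire functions
$f$ with finitely many non-real zeros. Write $N(f)$ for the number of
non-real zeros of $f$; zeros are always counted with multiplicity. The first
conjecture says that $N(f^{(n)})=0$ for large $n$ if the order of $f$ is less
than $2$. Craven, Csordas and Smith \cite{CCS} proved it, and Kim \cite{K}
extended it to all real polynomial multiples of functions in $\LP$. The second
says that $N(f^{(n)})\to\infty$ if the order exceeds $2$. Its proof was
completed by Bergweiler and Eremenko \cite{BE} with the following result.

\begin{stmt}{Theorem 1}
If a real entire function $f$ of finite order satisfies $N(f)<\infty$ and
cannot be written as a real polynomial times a function in $\LP$, then
$$\liminf_{n\to\infty}\frac{N(f^{(n)})}{n}>0.$$
\end{stmt}

They also located the zeros. Let $\rho$ be the order of $f$, and for
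$\gamma,\delta>0$ let $N_{\gamma,\delta}(f^{(n)})$ count the zeros of
$f^{(n)}$ that satisfy $|\Ima z|>\gamma|z|$ and $|z|>n^{1/\rho-\delta}$.

\begin{stmt}{Theorem 2}
For each $p\geq1$ there are $\alpha>0$ and $\gamma>0$ such that
$$\liminf_{n\to\infty}\frac{N_{\gamma,\delta}(f^{(n)})}{n}\geq\alpha$$
for all $\delta>0$ and all $f=Ph$ with $h\in U_{2p}$ and a real polynomial
$P\not\equiv0$.
\end{stmt}

Theorem 1 follows from Theorem 2 by collecting the non-real zeros of $f$ in
$P$. The purpose of this paper is to give a simple proof of Theorem 2 that
uses only textbook function theory.

We recall some of the work that preceded \cite{BE}; a full account is given
by Eremenko and Sodin \cite{ES}. Levin and Ostrovskii \cite{LO} factored the
logarithmic derivative of a real entire function with real zeros into an
entire function and a function with non-negative imaginary part in the upper
half-plane. With this tool, Hellerstein and Williamson \cite{HW} showed that a
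real entire $f$ belongs to $\LP$ if $ff'f''$ has only real zeros.
Sheil-Small \cite{SS} proved that $N(f'')\geq2p$ for $f\in U_{2p}$, and
Edwards and Hellerstein \cite{EH} obtained $N(f^{(n)})\geq2p$ for $n\geq2$ and
$f$ as in Theorem 2. For a real entire $f$ of infinite order with
$N(f)<\infty$, one has $N(f^{(n)})=\infty$ for all $n\geq2$, by theorems of
Bergweiler, Eremenko and Langley \cite{BEL} and of Langley \cite{L}. This
result and Theorem 1 together give P\'olya's second conjecture. We do not
reprove the result on infinite order, and none of the results just quoted is
used below.

The only earlier proof of Theorems 1 and 2 that we know is the one in
\cite{BE}, and we keep its plan. Bergweiler and Eremenko rescale $f'/f$ to
obtain a limit $q$ in the upper half-plane $H$. They show that if $f^{(n)}$ has
few non-real zeros, then the equation
\begin{equation}\label{main}
v\bigl(z-1/q(z)\bigr)=q(z)
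\end{equation}
holds on an open set with some $v$ holomorphic in all of $H$, and then they
show that no such $v$ exists. These ideas are theirs. We carry out each of the
three steps by simpler means.
\vspace{.1in}

1. {\em The limit $q$.} In \cite{BE} its form is derived from the
Levin--Ostrovskii factorization, for which the degree and the sign of the
polynomial factor have to be determined. An asymptotic formula is enough, and
it can be read off from the Hadamard product (Lemma 1). We also let $f$ vary
with $n$, so that the uniformity of $\alpha$ and $\gamma$ needs no separate
argument.
\vspace{.1in}

2. {\em The equation.} In place of the saddle point method we differentiate
one step at a time. The Schwarz lemma shows that the successive logarithmic
derivatives stay in a fixed disc, and Taylor's formula then gives (\ref{main})
(Lemma 3). The recurrence (\ref{rec}) that we use was treated as a discrete
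Hopf equation by Mart\'{\i}nez-Finkelshtein and Rakhmanov \cite{MR}. They
obtained the analogue of (\ref{main}) for polynomials, outside a convex set
containing the zeros, where the Gauss--Lucas theorem keeps all derivatives
free of zeros. Here the Schwarz lemma takes over that role.
\vspace{.1in}

3. {\em The contradiction.} We obtain $v$ from Montel's theorem, rather than
from a limit of subharmonic functions. We then do not invert $z-1/q(z)$, and
use no angular derivatives. We simply continue (\ref{main}) along a ray
towards the origin. There the right hand side tends to $0$, while the left
hand side tends to $\infty$.

\sect{2. Preliminaries}

We write $H=\{z:\Ima z>0\}$ and $D(w,r)=\{z:|z-w|<r\}$. By a {\em sector} we
mean a set $\{z:\varepsilon<\arg z<\pi-\varepsilon\}$ with $\varepsilon>0$.

Let $\mathcal P$ be the class of holomorphic functions $\psi\not\equiv0$ in
$H$ with $\Ima\psi\geq0$. Such a function is either a non-zero real constant
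or has positive imaginary part everywhere. So it has no zeros, and
$-1/\psi\in\mathcal P$. The Schwarz lemma and Harnack's inequality give
\begin{equation}\label{SH}
|\psi'(z)|\leq\frac{\Ima\psi(z)}{\Ima z},\qquad
\Ima\psi(z)\geq\Ima\psi(i)\,\frac{\Ima z}{(1+|z|)^2}.
\end{equation}
By Montel's theorem, every sequence $\psi_j\in\mathcal P$ with
$|\psi_j(i)|\to1$ has a subsequence that converges locally uniformly to a
function in $\mathcal P$.

\begin{stmt}{Lemma 1}
For $f$ as in Theorem 2 there exists $\psi\in\mathcal P$ such that
\begin{equation}\label{asy}
f'(z)/f(z)=-(1+o(1))\,z^{2p}\psi(z)
\end{equation}
as $z\to\infty$ in any sector.
\end{stmt}

{\em Proof.} Let $x_j$ be the non-zero zeros of $h$. Whenever
$\sum|x_j|^{-m-1}<\infty$, we denote by
$$\Sigma_m(z):=\sum_j\frac{z^m}{x_j^m(z-x_j)}$$
the logarithmic derivative of the Weierstrass product formed with these zeros
and with factors of genus $m$. The condition $h\in V_{2p}$ means that
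$\sum x_j^{-2p-2}<\infty$ and
\begin{equation}\label{had}
h'(z)/h(z)=\kappa/z+S(z)+\Sigma_{2p+1}(z),\qquad
S(z)=-\lambda z^{2p+1}-\mu z^{2p}+\ldots,
\end{equation}
where $\kappa$ is the order of vanishing of $h$ at $0$, $S$ is a real
polynomial and $\lambda\geq0$. Also $f'/f=h'/h+O(1/|z|)$.

Suppose first that $\sum x_j^{-2p}=\infty$. The function
$$\psi(z):=\lambda z+\mu+\sum_j\frac1{x_j^{2p}}
\left(\frac1{x_j-z}-\frac1{x_j}\right)$$
belongs to $\mathcal P$, and (\ref{had}) gives
$f'/f=-z^{2p}\psi+O(|z|^{2p-1})$. This implies (\ref{asy}), because in a
sector
$$|z\psi(z)|\geq\sum_j\frac{|z|\Ima z}{x_j^{2p}|x_j-z|^2}
\geq\frac{\sin\varepsilon}{4}\sum_{|x_j|\leq|z|}x_j^{-2p}\to\infty.$$

Now suppose that $\sum x_j^{-2p}<\infty$. Then $\Sigma_{2p+1}-\Sigma_{2p-1}$
is a real polynomial of degree at most $2p$. So
$h'/h=\kappa/z+T+\Sigma_{2p-1}$ with a real polynomial
$T(z)=-\lambda z^{2p+1}+\ldots$. Since $h\notin V_{2p-2}$, we have
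$T\not\equiv0$, and its leading term $az^d$ is of one of three kinds:
$$d=2p+1,\ a<0;\qquad d=2p;\qquad d=2p-1,\ a>0.$$
In each case $\psi(z):=-az^{d-2p}$ belongs to $\mathcal P$. In a sector we
have $|z-x_j|\geq|x_j|\sin\varepsilon$, so
$\Sigma_{2p-1}(z)=o(|z|^{2p-1})$ by dominated convergence. Hence
$f'/f\sim az^d$, which is (\ref{asy}).\hfill$\Box$

\begin{stmt}{Lemma 2}
Let $p\geq1$ and $\psi\in\mathcal P$, and put
\begin{equation}\label{qF}
q(z):=-z^{2p}\psi(z),\qquad F(z):=z-1/q(z).
\end{equation}

{\rm(a)} We have $|q'(z)/q(z)|\leq(2p+1)/\Ima z$ in $H$, and $q(z)\to\infty$
as $\Ima z\to\infty$.

{\rm(b)} There is a ray $\ell=\{te^{i\theta}:t>0\}\subset H$ such that
$F(\ell)\subset H$ and $\Ima F(te^{i\theta})\to\infty$ as $t\to0$.
\end{stmt}

{\em Proof.} The bound for $q'/q$ follows from the first inequality in
(\ref{SH}). If $\psi$ is a real constant, then $q(z)\to\infty$ trivially. In
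this case $-1/q(te^{i\theta})=i/(|\psi|t^{2p})$ for one of the angles
$\theta=\pi/(4p)$, $3\pi/(4p)$, and (b) follows.

Otherwise $\psi$ and $\chi:=-1/\psi$ have positive imaginary parts. The second
inequality in (\ref{SH}) gives $|q(z)|\geq\frac14\Ima\psi(i)\Ima z$ for
$|z|\geq1$, which completes (a). For $\theta=\pi/(2p)$ and $z=te^{i\theta}$ we
have $F(z)=z+t^{-2p}\chi(z)$, and the same inequality gives
$$\Ima F(z)\geq\Ima\chi(i)\,\frac{\sin\theta}{t^{2p-1}(1+t)^2}.$$
As $p\geq1$, this proves (b).\hfill$\Box$

\sect{3. First step of the proof: change of scale}

In this section we deduce Theorem 2 from the following statement, which is
proved in Sections 4 and 5.

\begin{stmt}{Proposition}
Let $q$ be as in Lemma 2. Let $g_n$ be entire functions, with $n$ running
through an infinite set of positive integers, such that
\begin{equation}\label{conv}
\frac{g_n'}{ng_n}\to q\quad\mbox{locally uniformly in }H.
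\end{equation}
Then there is a compact subset of $H$ in which the number of zeros of
$g_n^{(n)}$ is not $o(n)$.
\end{stmt}

Let $f$ be as in Theorem 2. By Lemmas 1 and 2(a), the function
$y|f'(iy)/f(iy)|$ tends to infinity as $y\to+\infty$, and it is continuous for
large $y$. So for large $n$ the equation
\begin{equation}\label{Rn}
R\,|f'(iR)/f(iR)|=n
\end{equation}
has a largest positive solution $R=R_n(f)$, and $R_n(f)\to\infty$.

We need a lower bound for $R_n(f)$. Note that $\rho\geq2$, as $h\notin\LP$.
Let $m=[\rho]$ and $\rho<\tau<m+1$. Then $\sum|x_j|^{-\tau}<\infty$, and
$f'/f=\Sigma_m+O(|z|^{m-1})$ by Hadamard's theorem. Since
$|iy-x_j|\geq y^{m+1-\tau}|x_j|^{\tau-m}$, we get
$y|f'(iy)/f(iy)|=O(y^\tau)$, and thus $n=O(R_n(f)^\tau)$. Taking $\tau$ close
to $\rho$, we find that
\begin{equation}\label{low}
R_n(f)/n^{1/\rho-\delta}\to\infty\quad\mbox{for every }\delta>0.
\end{equation}

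We claim that {\em there are $\alpha>0$ and a compact set $K\subset H$,
depending only on $p$, such that for each $f$ as in Theorem 2 and all
sufficiently large $n$, the derivative $f^{(n)}$ has at least $\alpha n$ zeros
in $R_n(f)K$.} Theorem 2 follows from this and (\ref{low}) if we choose
$\gamma$ so that $\Ima z>\gamma|z|$ on $K$.

Suppose that the claim is false, and put
$K_j:=\{z:|z|\leq j,\ \Ima z\geq1/j\}$. For each $j$ there is then a function
$f_j$ as in Theorem 2 such that $f_j^{(n)}$ has fewer than $n/j$ zeros in
$R_n(f_j)K_j$ for infinitely many $n$. Choose one such $n=n_j>n_{j-1}$ and set
$$g_n(z):=f_j(R_n(f_j)z).$$
If $n_j$ is chosen large enough, Lemma 1 gives
$$\frac{g_n'(z)}{ng_n(z)}=-(1+\varepsilon_j(z))\,z^{2p}\psi_j(z),$$
where $\psi_j\in\mathcal P$ and $|\varepsilon_j|<1/j$ on $K_j$. By (\ref{Rn}),
the left hand side has modulus $1$ at $z=i$. So $|\psi_j(i)|\to1$, and along a
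subsequence $\psi_j\to\psi\in\mathcal P$. Then (\ref{conv}) holds. But
$g_n^{(n)}$ has fewer than $n/j$ zeros in $K_j$, hence $o(n)$ zeros in every
compact subset of $H$. This contradicts the Proposition and proves the claim.

\sect{4. Application of the Schwarz lemma}

From now on $q$ and $g_n$ are as in the Proposition, and $F$ is given by
(\ref{qF}). To a point $w\in H$ we attach the numbers
$$c:=q(w),\qquad b:=|c|/2,\qquad r:=1/b.$$
We call $w$ {\em admissible} if the closure of $D(w,5r)$ lies in $H$ and
$|q-c|<b$ on this closure. Every $w$ with sufficiently large imaginary part is
admissible. Indeed, by Lemma 2(a), as $\Ima w\to\infty$ we have $r\to0$ and
$q'/q\to0$ uniformly on this disc, so that $q/c\to1$ there.

Put
$$v_{n,k}:=\frac{g_n^{(k+1)}}{ng_n^{(k)}},\qquad0\leq k\leq n.$$

\begin{stmt}{Lemma 3}
Let $w$ be admissible.

{\rm(a)} For all large $n$ and $0\leq k\leq n$, the function $g_n^{(k)}$ has
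no zeros in $D(w,3r)$, and $b<|v_{n,k}|<3b$ in this disc.

{\rm(b)} If $z\in D(w,r)$, then $F(z)\in D(w,2r)$ and $v_{n,n}(F(z))\to q(z)$
as $n\to\infty$.
\end{stmt}

{\em Proof.} We write $v_k$ for $v_{n,k}$. For (a), we show by induction on
$k$ that
\begin{equation}\label{ind}
g_n^{(k)}\neq0\quad\mbox{and}\quad|v_k-c|<b\quad\mbox{throughout}\quad
D_k:=D(w,5r-2kr/n).
\end{equation}
This suffices, since $|c|=2b$. For $k=0$ and large $n$, (\ref{ind}) follows
from (\ref{conv}). Assume it for some $k<n$. Then $|v_k|>b$ in $D_k$, so
$g_n^{(k+1)}=nv_kg_n^{(k)}$ has no zeros there, and logarithmic
differentiation gives
\begin{equation}\label{rec}
v_{k+1}=v_k+\frac{v_k'}{nv_k}.
\end{equation}
If $z\in D_{k+1}$, then $v_k$ maps $D(z,2r/n)$ into $D(c,b)$. By the
Schwarz--Pick lemma,
$$|v_k'(z)|\leq\frac{n}{2r}\cdot\frac{b^2-|v_k(z)-c|^2}{b}
\leq nb\,\bigl(b-|v_k(z)-c|\bigr).$$
As $|v_k(z)|>b$, it follows from (\ref{rec}) that
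$|v_{k+1}(z)-v_k(z)|<b-|v_k(z)-c|$. Hence $|v_{k+1}(z)-c|<b$, and the
induction is complete.

For (b), let $z\in D(w,r)$. Then $F(z)\in D(w,2r)$ because $|q(z)|>b$. Define
$$z_0:=z,\qquad z_{k+1}:=z_k-\frac1{nv_k(z_k)},\quad0\leq k<n.$$
By (a), each step is shorter than $r/n$, so all $z_k$ lie in $D(w,2r)$. Put
$s_k:=v_k'/v_k$. By (a) and Cauchy's estimates, $v_k'$, $v_k''$ and $s_k'$ are
bounded in $D(w,2r)$ independently of $k$ and $n$. Thus (\ref{rec}) and
Taylor's formula give
\begin{align*}
v_{k+1}(z_{k+1})&=v_k(z_{k+1})+\frac{s_k(z_{k+1})}{n}\\
&=v_k(z_k)-\frac{s_k(z_k)}{n}+\frac{s_k(z_{k+1})}{n}+O(n^{-2})
=v_k(z_k)+O(n^{-2}),
\end{align*}
uniformly in $k$. Summing, we get $v_k(z_k)=v_0(z)+O(1/n)\to q(z)$, uniformly
for $0\leq k\leq n$. Consequently
$$z_n=z-\frac1n\sum_{k=0}^{n-1}\frac1{v_k(z_k)}\to F(z).$$
Since the $v_n'$ are uniformly bounded in $D(w,2r)$, we conclude that
$v_n(F(z))=v_n(z_n)+o(1)\to q(z)$.\hfill$\Box$

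\sect{5. Continuation along a ray and end of the proof}

{\em Proof of the Proposition.} Suppose that $g_n^{(n)}$ has $o(n)$ zeros in
every compact subset of $H$.

Let $\ell$ be the ray from Lemma 2(b), and fix an admissible point
$\zeta_0\in\ell$. As $\zeta\to0$ along $\ell$ we have
$\Ima F(\zeta)\to\infty$. Hence $q(\zeta)=1/(\zeta-F(\zeta))\to0$, while
$q(F(\zeta))\to\infty$ by Lemma 2(a). So we can fix $\zeta_1\in\ell$ such that
$w_1:=F(\zeta_1)$ is admissible and
\begin{equation}\label{choice}
|q(\zeta_1)|<|q(w_1)|/2.
\end{equation}
The set $\{\zeta_0\}\cup F([\zeta_0,\zeta_1])$ is a compact subset of $H$. We
enclose it in an open disc $\Delta$ whose closure lies in $H$.

Consider the entire functions
$$G_n:=\frac{g_n^{(n)}}{n^ng_n(\zeta_0)}$$
for large $n$. Integrating (\ref{conv}), we see that
$|g_n/g_n(\zeta_0)|\leq e^{O(n)}$ in a disc slightly larger than $\Delta$.
Cauchy's estimate, with $n!\leq n^n$, and Lemma 3(a) now give
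\begin{equation}\label{two}
\max_{\overline\Delta}|G_n|\leq C^n,\qquad
|G_n(\zeta_0)|=\prod_{k=0}^{n-1}|v_{n,k}(\zeta_0)|\geq b_0^n,
\end{equation}
where $C$ does not depend on $n$ and $b_0:=|q(\zeta_0)|/2$.

Let $B_n$ be the finite Blaschke product for the disc $\Delta$ formed with the
zeros of $G_n$ in $\Delta$. Its degree $m_n$ is $o(n)$. As $G_n/B_n$ has no
zeros in $\Delta$, we can write
$$G_n=B_n\varphi_n^n$$
with $\varphi_n$ holomorphic and free of zeros in $\Delta$. By (\ref{two}) and
the maximum principle, $|\varphi_n|\leq C$ and $|\varphi_n(\zeta_0)|\geq b_0$.
By the theorems of Montel and Hurwitz, we may pass to a subsequence along which
$\varphi_n\to\varphi$ locally uniformly, where $\varphi$ has no zeros. Then
$v:=\varphi'/\varphi$ is holomorphic in $\Delta$, and we have
$$v_{n,n}=\frac{G_n'}{nG_n}=\frac{\varphi_n'}{\varphi_n}+\frac{B_n'}{nB_n}.$$
If a disc $D(\xi,\eta)\subset\Delta$ contains no zeros of $g_n^{(n)}$, then it
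contains neither zeros nor poles of $B_n$, and so
$|B_n'(\xi)/B_n(\xi)|\leq2m_n/\eta$. Therefore
\begin{equation}\label{lim}
v_{n,n}(\xi)\to v(\xi)
\end{equation}
at every point $\xi\in\Delta$ which has a fixed neighborhood free of zeros of
$g_n^{(n)}$ for all large $n$.

We use (\ref{lim}) twice. First, by Lemma 3(a) with $w=\zeta_0$, it applies to
$\xi=F(z)$ for all $z$ near $\zeta_0$, and Lemma 3(b) yields
$$v(F(z))=q(z)$$
for these $z$. Both sides are holomorphic in a neighborhood of the segment
$[\zeta_0,\zeta_1]$, because $F$ maps this segment into $\Delta$. By the
identity theorem,
$$v(w_1)=q(\zeta_1).$$
Second, by Lemma 3(a) with $w=w_1$, it applies to $\xi=w_1$ and yields
$$|v(w_1)|\geq|q(w_1)|/2.$$
The last two relations contradict (\ref{choice}). This proves the Proposition,
and with it Theorems 2 and 1.\hfill$\Box$
\vspace{.15in}

\noindent
{\bf Remark.} The argument is easy to follow for $f(z)=e^{z^2/2}$. Here
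$q(z)=z$, the ray $\ell$ is the positive imaginary axis, and
$F(it)=i(t+1/t)$. As $t$ decreases from $\infty$ to $0$, the point $F(it)$
descends to $2i$ and then returns to infinity, so $v$ would have to take both
values $it$ and $i/t$ at the same point. In fact
$v(w)=(w+\sqrt{w^2+4})/2$, and the rescaled zeros of $f^{(n)}$ fill the segment
joining its branch points $\pm2i$.

\end{document}
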